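\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Almost Global Stochastic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of van Handel's density criterion for stochastic
differential equations [{\em SIAM J. Control Optim.}, 45 (2006),
pp.\ 1297--1313], by which a strict supersolution of the stationary
Fokker-Planck equation that is integrable at infinity forces almost sure
convergence to the origin from almost every initial point. One integration
by parts bounds the expected time spent away from the origin, and the
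martingale convergence theorem turns this bound into convergence of the
paths. The main tool is Kolmogorov's backward equation. No inverse flows,
Jacobians, time grids or crossing estimates are needed. The argument also
allows the global Lipschitz condition to be removed.
\end{abstract}

\noindent{\bf Key words.} stochastic stability, Lyapunov densities,
occupation times

\smallskip
\noindent{\bf AMS subject classifications.} 60H10, 60J60, 93E15

\section{Introduction}

The stability of an equilibrium of a stochastic differential equation is
traditionally established by finding a function $V$ with $\LL V<0$, where
$\LL$ is the generator \cite{hasminskii,kushner}. This approach is poorly
suited to systems in which a few exceptional initial points, such as other
equilibria, fail to be attracted. For ordinary differential equations
Rantzer \cite{rantzer} found a dual criterion, expressed in terms of a
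density, that tolerates an exceptional set of Lebesgue measure zero. It has
the further merit of making controller design a convex problem
\cite{prajna}.

The stochastic version is due to van Handel \cite[Theorem 5.1]{vanhandel}.
If a nonnegative function $D$ on $\R^n\setminus\{0\}$ is integrable at
infinity and satisfies $\LL^*D<0$, then almost every initial point is
attracted to the origin with probability one. The proof in
\cite{vanhandel}, the only one known to us, has three stages. A stochastic
Liouville formula is derived from the backward It\^o equations for the
inverse flow and its Jacobian determinant. The Borel-Cantelli lemma then
controls the solution along a family of specially chosen time grids.
Finally, excursions between grid points are excluded by a crossing argument
that combines a small-time estimate, the strong Markov property and a
conditional Borel-Cantelli lemma.

In this paper we prove the same theorem without any of these stages. To
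explain the idea, let $w(x)$ be the expected integral of a function $f\ge0$
along the solution started at $x$. Formally $\LL w=-f$, so that
\[
	\int(-\LL^*D)\,w\,dx=-\int D\,\LL w\,dx=\int fD\,dx.
\]
As it stands this computation is not justified: $w$ need not be smooth or
even finite, and nothing is known about the singularity of $D$ at the
origin. We therefore compute $w$ over a finite horizon, and for the
generator $\chi^2\LL$, where $\chi$ is a cutoff function. The new process
does not move where $\chi=0$, so $w$ is a $C^2$ function of compact support
away from the origin. The factor $\chi^2$ cancels and leaves
$\LL w\ge-f$, which is all the computation requires. It follows that the
solution spends a finite expected time outside each neighborhood of the
origin. Convergence is then immediate from It\^o's formula for a function
that is constant near zero and near infinity.

Several ingredients have precedents. The closest is the work of Karabacak,
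Wisniewski and Leth \cite{kwl}, who use duality to bound the number of visits
of a deterministic map to a set; see also \cite{vaidya}. In continuous time
they rely on Liouville's formula and time grids. Densities for discrete time
Markov processes are studied in \cite{kcw}, and a semigroup characterization
of almost global attraction for deterministic flows is given in
\cite{lorenzetti}. Our occupation bound is of a type familiar from the
potential theory of excessive measures. For locally uniformly elliptic
operators, the related passage from $\LL^*D=0$ to subinvariance is made
through Dirichlet problems on bounded domains \cite{stannat,lst}; here the
noise may be arbitrarily degenerate. Cutting off coefficients is a standard
device, and a strictly positive time change is used in
\cite[\S6]{vanhandel} to restore the Lipschitz condition. The point of the
present proof is to let the time change vanish, so that the expected
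occupation time becomes a test function. Our last step is in the spirit of
the stochastic LaSalle and Barbalat theorems \cite{mao,wu}.

We set up notation in \S\ref{sec:not} and recall the backward equation in
\S\ref{sec:back}. The theorem and its entire proof are in \S\ref{sec:main}.
In \S\ref{sec:further} the same argument is applied to coefficients that are
not globally Lipschitz, and \S\ref{sec:examples} contains an example.

\section{Notation}
\label{sec:not}

We write $\mu$ for Lebesgue measure on $\R^n$, $\R_+=[0,\infty)$, and
\[
	S=\R^n\setminus\{0\},\qquad S_j=\{x\in\R^n:j^{-1}<|x|<j\}.
\]
The subscript in $C_c^2(S)$ or $C_c^\infty(S)$ means that the support is a
compact subset of $S$; such functions are extended by zero to $\R^n$. The
class $C^{2,\alpha}$ consists of the $C^2$ functions with locally
$\alpha$-H\"older second derivatives.

Let $W$ be an $m$-dimensional Brownian motion and let
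$X_0,\dots,X_m\in C^2(\R^n,\R^n)$. We denote by $\xi_{s,t}(x)$ the solution,
defined up to its explosion time, of the It\^o equation
\begin{equation}
\label{eq:sde}
	x_t=x+\int_s^tX_0(x_r)\,dr+\sum_{k=1}^m\int_s^tX_k(x_r)\,dW_r^k,
\end{equation}
and we abbreviate $\xi_t(x)=\xi_{0,t}(x)$. Its law depends measurably on $x$,
and there is no explosion if the $X_k$ are globally Lipschitz. For $x\in S$
let $\tau_j$ be the first time $t\ge0$ at which $\xi_t(x)\notin S_j$. Then
$\zeta=\lim_j\tau_j$ is the first time at which the solution reaches the
origin or explodes. If $X_k(0)=0$ for all $k$, then by uniqueness a solution
that reaches the origin stays there.

With $a^{il}=\sum_{k=1}^mX_k^iX_k^l$, the generator and its formal adjoint are
\[
	\LL w=\frac12\sum_{i,l}a^{il}\partial_i\partial_lw
		+\sum_iX_0^i\partial_iw,\qquad
	\LL^*D=\frac12\sum_{i,l}\partial_i\partial_l(a^{il}D)
		-\sum_i\partial_i(X_0^iD).
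\]
Integration by parts gives
\begin{equation}
\label{eq:parts}
	\int_Sw\,\LL^*D\,dx=\int_SD\,\LL w\,dx
	\qquad\text{for }w\in C_c^2(S),\ D\in C^2(S).
\end{equation}

\section{The backward equation}
\label{sec:back}

Besides It\^o's formula and the martingale convergence theorem, we use two
textbook facts. The first is local uniqueness: if two It\^o equations driven
by $W$ have locally Lipschitz coefficients that agree on an open set, then
their solutions from a common initial point a.s.\ agree until they leave that
set \cite[Ch.~5]{friedman}. The second is Kolmogorov's backward equation, of
which we need only the compactly supported case.

\begin{theorem}[\cite{gihman}, {\cite[Ch.~5]{friedman}},
{\cite[Ch.~9]{daprato}}]
\label{thm:back}
Let $Y_0,\dots,Y_m\in C_c^2(\R^n,\R^n)$ and $f\in C_c^2(\R^n)$. Let
$\eta_t(x)$ be the solution, started at $x$ at time zero, of the It\^o
equation with coefficients $Y_k$, and let $\mathscr{A}$ be its generator.
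Then $u(t,x)=\E f(\eta_t(x))$ and its derivatives $\partial_tu$,
$\partial_iu$, $\partial_i\partial_lu$ exist and are continuous on
$\R_+\times\R^n$, and $\partial_tu=\mathscr{A}u$.
\end{theorem}

No ellipticity is assumed. The theorem is a consequence of the mean square
differentiability of $\eta_t(x)$ in $x$. It involves neither the adjoint
operator nor the behavior of solutions for large times.

\section{The main result}
\label{sec:main}

The following is \cite[Theorem 5.1]{vanhandel}. The coefficients are assumed
there to be $C^{2,\alpha}$, but we will only need them to be $C^2$.

\begin{theorem}
\label{thm:main}
Assume that $X_0,\dots,X_m$ are globally Lipschitz, are of class $C^2$, and
vanish at the origin. Let $D\in C^2(S,\R_+)$ satisfy
\[
	\int_{|x|>1}D(x)\,dx<\infty,\qquad \LL^*D<0\quad\mu\text{-a.e.}
\]
Then for each $s$ and $\mu$-almost every $x$, we have $\xi_{s,t}(x)\to0$
a.s.\ as $t\to\infty$.
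\end{theorem}

We begin with a bound on occupation times.

\begin{lemma}
\label{lem:occ}
Let $X_0,\dots,X_m$ be of class $C^2$, and let $D\in C^2(S,\R_+)$ be such
that $g=-\LL^*D\ge0$. Then for every lower semicontinuous $f:S\to\R_+$
\begin{equation}
\label{eq:occ}
	\int_Sg(x)\,\E\int_0^\zeta f(\xi_t(x))\,dt\,dx\le\int_Sf(x)D(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
As $f$ is an increasing limit of nonnegative functions in $C_c^\infty(S)$, we
may assume by monotone convergence that $f\in C_c^\infty(S)$. Take $j$ so
large that $\supp f\subset S_j$, and choose $\chi\in C_c^\infty(S)$ with
$\chi=1$ on $S_j$. Let $\eta_t(x)$ solve the It\^o equation with coefficients
$\chi^2X_0,\chi X_1,\dots,\chi X_m$, whose generator is $\chi^2\LL$, and put
\[
	w(x)=\int_0^j\E f(\eta_t(x))\,dt.
\]
If $\chi(x)=0$, then $\eta_t(x)=x$ for all $t$ and $f(x)=0$, so $w(x)=0$.
Thus $\supp w\subset\supp\chi$. By Theorem \ref{thm:back}, $w\in C_c^2(S)$
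and
\[
	\chi^2\LL w=\E f(\eta_j(\cdot))-f\ge-f=-\chi^2f.
\]
Hence $\LL w\ge-f$ wherever $\chi\ne0$, and by continuity on $\supp\chi$.
Outside $\supp\chi$ both sides vanish, so the inequality holds everywhere. As
$D\ge0$, (\ref{eq:parts}) gives
\[
	\int_Sgw\,dx=-\int_SD\,\LL w\,dx\le\int_SfD\,dx.
\]
Finally, $\eta_t(x)=\xi_t(x)$ for $t\le\tau_j$ by local uniqueness, so that
$w(x)\ge\E\int_0^{j\wedge\tau_j}f(\xi_t(x))\,dt$. Insert this in the last
display and let $j\to\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By time homogeneity we may take $s=0$. The function $g=-\LL^*D$ is continuous
and a.e.\ positive, hence nonnegative on $S$. Let $T_\varepsilon(x)$ be the
total time that $\xi_t(x)$ spends in $Z_\varepsilon=\{y:|y|>\varepsilon\}$.
The solution does not explode, so if $\zeta<\infty$ it rests at the origin
from time $\zeta$ on. Lemma \ref{lem:occ} with $f=1_{Z_\varepsilon}$
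therefore gives
\[
	\int_Sg(x)\,\E T_\varepsilon(x)\,dx\le\int_{Z_\varepsilon}D(x)\,dx
	<\infty,
\]
where we have used that $D$ is continuous on $S$ and integrable on $Z_1$. As
$g>0$ a.e., it follows that for $\mu$-almost every $x$ we have
$\E T_\varepsilon(x)<\infty$ for all rational $\varepsilon>0$.

Fix such an $x$ and $\varepsilon$, and choose a smooth $F:\R^n\to[0,1]$ with
$F(y)=0$ for $|y|\le\varepsilon$ and $F(y)=1$ for $|y|\ge2\varepsilon$. The
derivatives of $F$ have compact support and vanish outside $Z_\varepsilon$.
Thus $|\LL F|\le C1_{Z_\varepsilon}$ for a constant $C$, and by It\^o's
formula
\begin{equation}
\label{eq:mart}
	M_t=F(\xi_t(x))-\int_0^t\LL F(\xi_r(x))\,dr
\end{equation}
is a martingale. As $|M_t|\le1+CT_\varepsilon(x)$, it is bounded in $L^1$ and
converges a.s. The integral in (\ref{eq:mart}) converges absolutely a.s., so
$F(\xi_t(x))$ converges a.s.\ as well. The limit is zero, because
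$T_\varepsilon(x)<\infty$ implies that $F(\xi_t(x))=0$ at arbitrarily large
times. Hence a.s.\ $|\xi_t(x)|<2\varepsilon$ for all large $t$. Letting
$\varepsilon\to0$ through the rationals completes the proof.
\end{proof}

{\em Remark.} The proof of Lemma \ref{lem:occ} applies verbatim with
$S=\R^n$ and $S_j=\{|x|<j\}$. Replacing $Z_\varepsilon$ by
$\{|y|<2\varepsilon\}$ and $F$ by $1-F$ in the proof above, we obtain the
instability theorem \cite[Theorem 5.4]{vanhandel}: if the coefficients are
globally Lipschitz and $C^2$, and $\LL^*D<0$ a.e.\ for some
$D\in C^2(\R^n,\R_+)$, then $|\xi_t(x)|\to\infty$ a.s.\ for almost every $x$.

\section{Further results}
\label{sec:further}

Lemma \ref{lem:occ} places no growth condition on the coefficients. We can
therefore drop the global Lipschitz assumption, provided that $D$ is
integrable against the weight
\[
	\kappa(x)=\frac{|X_0(x)|}{|x|}+\sum_{k=1}^m\frac{|X_k(x)|^2}{|x|^2}.
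\]

\begin{theorem}
\label{thm:general}
Assume that $X_0,\dots,X_m$ are of class $C^2$ and vanish at the origin. Let
$D\in C^2(S,\R_+)$ be such that $\kappa D$ is integrable on $\{|x|>1\}$ and
$\LL^*D<0$ $\mu$-a.e. Then for each $s$ and $\mu$-almost every $x$, the
solution $\xi_{s,t}(x)$ a.s.\ does not explode and tends to the origin.
\end{theorem}

\begin{proof}
Again take $s=0$. Choose a smooth $V:\R^n\to\R_+$ with $V(y)=0$ for $|y|\le1$
and $V(y)=\log|y|$ for $|y|\ge2$. Then $|\LL V|\le C\kappa1_{Z_1}$ on $S$.
Apply Lemma \ref{lem:occ} to $f=|\LL V|$ and to $f=1_{S_j}$. For $\mu$-almost
every $x$, we find that
\[
	A(x)=\E\int_0^\zeta|\LL V|(\xi_t(x))\,dt<\infty
\]
and that the expected time spent in each $S_j$ is finite.

Fix such an $x$. For $R>\max(2,|x|)$ let $\sigma_R$ be the first time at which
$|\xi_t(x)|=R$. As the origin is absorbing and $\LL V(0)=0$, It\^o's formula
gives
\[
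	\PP[\sigma_R\le t]\,\log R\le\E V(\xi_{t\wedge\sigma_R}(x))
	\le V(x)+A(x).
\]
Letting $t\to\infty$ and then $R\to\infty$, we see that the path is a.s.\
bounded. In particular it does not explode, and $T_\varepsilon(x)<\infty$
a.s.\ for every $\varepsilon>0$. With $F$ as before, we have
$|\LL F|\le C1_{S_j}$ for some $j$, so the martingale (\ref{eq:mart}) is again
bounded in $L^1$. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

In the absence of noise, the integrability condition is the one used by
Rantzer \cite{rantzer}. Theorem \ref{thm:general} also contains
\cite[Corollary 6.2]{vanhandel}, whose hypotheses give
$\kappa(x)\le C(1+|x|^p)^2$ for $|x|>1$ and require $(1+|x|^p)^2D$ to be
integrable there. The bounds imposed in that corollary on the derivatives of
the coefficients are thus unnecessary.

\section{An example}
\label{sec:examples}

Consider the planar system of \cite[\S7, Example 1]{vanhandel},
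\[
	dx_t=(x_t^2-2x_t-z_t^2)\,dt+x_t\,dW_t,\qquad
	dz_t=2z_t(x_t-1)\,dt+z_t\,dW_t,
\]
for which solutions started on the positive $x$-axis can explode. Write
$r^2=x^2+z^2$. The density $D=r^{-4}$ used there satisfies $\LL^*D=-3D<0$.
Since $\kappa\le r+3$, the function $\kappa D$ is $O(r^{-3})$ at infinity and
is integrable on $\{r>1\}$. Theorem \ref{thm:general} applies directly: from
almost every initial point, the solution a.s.\ exists for all time and
converges to the origin.

\begin{thebibliography}{99}

\bibitem{daprato}
{\sc G.~Da Prato and J.~Zabczyk}, {\em Stochastic Equations in Infinite
Dimensions}, Cambridge University Press, 1992.

\bibitem{friedman}
{\sc A.~Friedman}, {\em Stochastic Differential Equations and Applications,
Volume 1}, Academic Press, 1975.

\bibitem{gihman}
{\sc I.~I. Gihman and A.~V. Skorohod}, {\em Stochastic Differential
Equations}, Springer-Verlag, 1972.

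\bibitem{hasminskii}
{\sc R.~Z. Has'minski\u{\i}}, {\em Stochastic Stability of Differential
Equations}, Sijthoff \& Noordhoff, 1980.

\bibitem{kcw}
{\sc \"O.~Karabacak, H.~Cornean, and R.~Wisniewski}, {\em Lyapunov densities
for Markov processes: an application to quantum systems with non-demolition
measurements}, arXiv:2402.12257, 2024.

\bibitem{kwl}
{\sc \"O.~Karabacak, R.~Wisniewski, and J.~Leth}, {\em On the almost global
stability of invariant sets}, in Proc. European Control Conference, 2018,
pp.~1648--1653; arXiv:1609.07539.

\bibitem{kushner}
{\sc H.~J. Kushner}, {\em Stochastic Stability and Control}, Academic Press,
1967.

\bibitem{lst}
{\sc H.~Lee, W.~Stannat, and G.~Trutnau}, {\em Analytic theory of
It\^o-stochastic differential equations with non-smooth coefficients},
arXiv:2012.14410, 2020.

\bibitem{lorenzetti}
{\sc P.~Lorenzetti and G.~Weiss}, {\em The strong stability of the
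Perron-Frobenius semigroup and almost global attractivity},
arXiv:2607.07331, 2026.

\bibitem{mao}
{\sc X.~Mao}, {\em Stochastic versions of the LaSalle theorem},
J. Differential Equations, 153 (1999), pp.~175--195.

\bibitem{prajna}
{\sc S.~Prajna, P.~A. Parrilo, and A.~Rantzer}, {\em Nonlinear control
synthesis by convex optimization}, IEEE Trans. Automat. Control, 49 (2004),
pp.~310--314.

\bibitem{rantzer}
{\sc A.~Rantzer}, {\em A dual to Lyapunov's stability theorem}, Syst. Contr.
Lett., 42 (2001), pp.~161--168.

\bibitem{stannat}
{\sc W.~Stannat}, {\em (Nonsymmetric) Dirichlet operators on $L^1$: existence,
uniqueness and associated Markov processes}, Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4), 28 (1999), pp.~99--140.

\bibitem{vaidya}
{\sc U.~Vaidya and P.~G. Mehta}, {\em Lyapunov measure for almost everywhere
stability}, IEEE Trans. Automat. Control, 53 (2008), pp.~307--323.

\bibitem{vanhandel}
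{\sc R.~van Handel}, {\em Almost global stochastic stability}, SIAM J. Control
Optim., 45 (2006), pp.~1297--1313; arXiv:math/0411311.

\bibitem{wu}
{\sc Z.~Wu, Y.~Xia, and X.~Xie}, {\em Stochastic Barbalat's lemma and its
applications}, IEEE Trans. Automat. Control, 57 (2012), pp.~1537--1543.

\end{thebibliography}

\end{document}
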